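\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On uniformly charged conductors in equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which constant surface charge densities can be carried by $k\geq2$ conductors in electrostatic equilibrium in $\R^{n}$, $n\geq3$. A nonzero vector of densities occurs if and only if it has no zero entry and has entries of both signs. For $k\geq3$ we construct examples with strictly convex conductors and a potential of one sign. For $k=2$ convex examples do not exist, and we construct a thin ring around a ball. In particular, the sign condition on the normal derivative in Sirakov's symmetry theorem \cite{Si} cannot be removed.
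\end{abstract}

\section{Introduction}

We study the following overdetermined problem in $\R^{n}$, $n\geq3$:
\begin{equation}
\left\{
\begin{array}{l}
\Delta u=0\text{ in }\Omega:=\R^{n}\setminus(K_{1}\cup\dots\cup K_{k}),\\
u=c_{i}\text{ and }-\partial_{\nu}u=\sigma_{i}\text{ on }\partial K_{i},\quad i=1,\dots,k,\\
u(x)\rightarrow0\text{ as }|x|\rightarrow\infty.
\end{array}
\right.  \label{P}
\end{equation}
The \emph{conductors} $K_{i}$ are pairwise disjoint closures of bounded connected $C^{2,\alpha}$ domains, and $\nu$ is the unit normal pointing out of $K_{i}$. We always require $\Omega$ to be connected, which rules out concentric shells. The constants $c_{i}$ are the potentials of the conductors and the constants $\sigma_{i}$ are their surface charge densities. Thus (\ref{P}) describes an electrostatic equilibrium in which the charge of every conductor is spread uniformly over its surface. The vector $\sigma=(\sigma_{1},\dots,\sigma_{k})$ is given, while $K_{i}$, $c_{i}$ and $u$ are unknown. When $\sigma_{i}\neq0$, the surface $\partial K_{i}$ is real analytic by \cite{KN}.

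\medskip

For one conductor, (\ref{P}) is the exterior counterpart of Serrin's problem \cite{Se}. Gruber conjectured that only balls have a uniform equilibrium distribution, and Reichel \cite{Re} proved this by moving planes. We refer to \cite{GS,MR} for other approaches and to \cite{Al} for condensers in bounded domains. Several conductors were considered by Sirakov \cite{Si}. For the Laplace equation his theorem reads as follows: \emph{if $u\geq0$ solves (\ref{P}) with $c_{i}>0$ and $\sigma_{i}\geq0$ for all $i$, then $k=1$ and $K_{1}$ is a ball.} The constants are allowed to differ from one conductor to another, but the sign of the $\sigma_{i}$ is needed in the moving plane argument.

\medskip

This leaves the question whether the ball is still the only solution when charges of both signs are allowed. Related problems suggest that it is not. For the torsion equation in bounded ring-shaped domains there are nonradial solutions, see \cite{KS,CFM}. In the plane, if logarithmic growth is permitted, (\ref{P}) is the equation for stationary hollow vortices. These have been obtained from point vortices by Traizet \cite{Tr} and by Chen, Walsh and Wheeler \cite{CWW}, using complex analysis. As far as we know, the question has remained open for $n\geq3$, where no solution with $k\geq2$ and $\sigma\neq0$ was known. We answer it for every $n$, $k$ and $\sigma$.

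\begin{theorem}
\label{main}Let $n\geq3$, $k\geq2$ and $\sigma\in\R^{k}\setminus\{0\}$. Problem (\ref{P}) has a solution if and only if all the $\sigma_{i}$ are nonzero and both signs occur among them. In that case it has a solution with convex conductors if and only if $k\geq3$.
\end{theorem}

The existence part rests on two constructions. In the first, a cluster of small conductors is held in place by the field of a large and distant one.

\begin{theorem}
\label{balls}Let $k\geq3$. Suppose that all the $\sigma_{i}$ are nonzero and that $\sigma_{1},\sigma_{2}>0>\sigma_{3}$. Then (\ref{P}) has a solution such that every $K_{i}$ is strictly convex and $u>0$ in $\overline{\Omega}$.
\end{theorem}

Already for $\sigma=(1,1,-1)$, these solutions satisfy all the assumptions of Sirakov's theorem except for the sign of one normal derivative.

Two conductors behave differently. We shall see that their convex hulls must intersect, so they cannot both be close to balls. In the second construction one of them encircles the other. For a small function $h$ on a unit sphere $S^{m-1}$, we write
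\[
\Gamma_{h}:=\{(1+h(\theta))\theta:\theta\in S^{m-1}\}\subset\R^{m}.
\]

\begin{theorem}
\label{ring}Let $k=2$ and $\sigma_{1}>0>\sigma_{2}$. For every small $a>0$, problem (\ref{P}) has a solution with
\begin{equation}
\partial K_{1}=\{(x^{\prime},x_{n}):(|x^{\prime}|-1,x_{n})\in a\Gamma_{h}\},\qquad\partial K_{2}=b\Gamma_{f}. \label{shape}
\end{equation}
Here $h\in C^{2,\alpha}(S^{1})$ and $f\in C^{2,\alpha}(S^{n-1})$ have norms $O(a|\log a|)$, and
\[
b^{n-1}=\frac{(n-2)\sigma_{1}}{2|\sigma_{2}|}\,a|\log a|+O(a).
\]
\end{theorem}

In $\R^{3}$ these conductors are a solid torus and a ball. For $\sigma=(1,-1)$ they also give a solution of the free boundary Allen--Cahn problem in which both pure phases are nonempty and compact, see Remark \ref{AC}. We do not know whether, for $k=2$, both conductors can be topological balls, or whether $u$ can be positive.

\medskip

Let us describe the proofs. We put the constant density $\sigma_{i}$ on $\partial K_{i}$ and move the surfaces until each of them is an equipotential. A Lyapunov--Schmidt reduction near small spheres, of the kind used for overdetermined problems by Pacard and Sicbaldi \cite{PS}, achieves this up to a linear function on each surface. The linear functions measure the electric forces on the conductors, and the main task is to make them vanish.

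For Theorem \ref{balls} we need nondegenerate equilibria of point charges with a prescribed pattern of signs. We start from a dipole stretched by a uniform field and add small charges at critical points of the potential, as Xia \cite{Xia} did for central configurations. The induction can be continued because a small charge of either sign placed at a saddle creates a new saddle. The distant conductor supplies the uniform field. It also raises the potential enough to make $u$ positive on the negatively charged conductors.

For Theorem \ref{ring} we use that a thin ring repels itself, with a field of order $a|\log a|$. This logarithm is familiar from gravitating rings and vortex rings \cite{Ko,Fr}. We choose the radius of the central ball so that its attraction cancels the repulsion.

\section{Solutions from point charges}

\subsection{Preliminaries on point charges in a uniform field}

We identify $\R^{2}$ with $\R^{2}\times\{0\}\subset\R^{n}$. Consider distinct points $p_{2},\dots,p_{k}\in\R^{2}$ and charges $q_{2},\dots,q_{k}\in\R$. The index $1$ is reserved for the distant conductor. Together with the uniform field $e_{1}$, these charges have the potential
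\[
\varphi(x):=-x_{1}+\frac{1}{n-2}\sum_{j=2}^{k}\frac{q_{j}}{|x-p_{j}|^{n-2}},\qquad x\in\R^{2}.
\]
The field acting on the $i$-th charge is
\[
F_{i}(p,q):=e_{1}+\sum_{j\geq2,\ j\neq i}q_{j}\frac{p_{i}-p_{j}}{|p_{i}-p_{j}|^{n}}\in\R^{2}.
\]
Since $\sum_{i}q_{i}F_{i}\cdot e_{2}=0$ identically, we omit one component and set
\[
\hat{F}:=(F_{2}\cdot e_{1},F_{3},\dots,F_{k})\in\R^{2k-3}.
\]

\begin{definition}
We call $(p,q)$ a regular equilibrium if all the $q_{i}$ are nonzero, $\hat{F}(p,q)=0$, and the derivative of $\hat{F}$ with respect to $(p,q)$ is onto. A saddle is a critical point of $\varphi$ in $\R^{2}\setminus\{p_{2},\dots,p_{k}\}$ at which $\det D^{2}\varphi<0$.
\end{definition}

\begin{lemma}
\label{charges}Let $\sigma$ be as in Theorem \ref{balls}. There is a regular equilibrium such that $q_{i}\sigma_{i}>0$ for $i=2,\dots,k$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that there is such an equilibrium which also has a saddle.

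For $k=3$ take $p_{2}=e_{1}$, $p_{3}=0$, $q_{2}=1$ and $q_{3}=-1$. Then $F_{2}=F_{3}=0$, and
\[
\partial_{q_{3}}(F_{2}\cdot e_{1})=1,\qquad\partial_{q_{3}}F_{3}=0,\qquad D_{p_{3}}F_{3}=\mathrm{diag}(1-n,1).
\]
So the equilibrium is regular. On the line $x_{1}=\frac{1}{2}$ we have $\nabla\varphi=(|x|^{-n}-1)e_{1}$. Hence $(\frac{1}{2},\frac{\sqrt{3}}{2})$ is a critical point at which $\varphi_{22}=0$ and $\varphi_{12}\neq0$. It is a saddle.

Now suppose that $(p,q)$ is a regular equilibrium with a saddle $z$, and let $H=D^{2}\varphi(z)$. Add the point $p_{k+1}=z$ with charge $q_{k+1}=0$. The enlarged map $\hat{F}$ vanishes at this configuration. When $q_{k+1}=0$ its old components do not depend on $p_{k+1}$, while $D_{p_{k+1}}F_{k+1}=-H$ is invertible. Thus its derivative with respect to the variables other than $q_{k+1}$ is onto. By the implicit function theorem, for every small $\delta\neq0$ there is a regular equilibrium with $q_{k+1}=\delta$, which converges to the above configuration as $\delta\rightarrow0$. We give $\delta$ the sign of $\sigma_{k+1}$.

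It remains to find a saddle of the new potential $\varphi_{\delta}$. Let $\psi_{\delta}$ be $\varphi_{\delta}$ without the term of the last charge. Then $\nabla\psi_{\delta}(p_{k+1})=-F_{k+1}=0$ and $D^{2}\psi_{\delta}(p_{k+1})\rightarrow H$. Therefore
\[
|\delta|^{-2/n}\left[  \varphi_{\delta}(p_{k+1}+|\delta|^{1/n}y)-\psi_{\delta}(p_{k+1})\right]  \rightarrow\frac{1}{2}\,y\cdot Hy+\frac{\mathrm{sgn}\,\delta}{n-2}\,|y|^{2-n}
\]
in $C_{loc}^{2}(\R^{2}\setminus\{0\})$. The matrix $H$ has an eigenvalue $\lambda$ with the sign of $\delta$ and an eigenvalue $\mu$ with the opposite sign. Let $v$ be a unit eigenvector for $\lambda$. The limit function has a critical point at $y=|\lambda|^{-1/n}v$, with Hessian $H-\lambda(I-n\,v\otimes v)$. The eigenvalues of this matrix are $n\lambda$ and $\mu-\lambda$, and they have opposite signs. Hence $\varphi_{\delta}$ has a saddle for small $\delta$.
\end{proof}

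\subsection{Analysis of the approximate solutions}

Let $G_{m}$ be the fundamental solution of $-\Delta$ in $\R^{m}$, with $G_{2}=-\frac{1}{2\pi}\log|x|$, and write
\[
G(x):=G_{n}(x)=\frac{|x|^{2-n}}{(n-2)|S^{n-1}|}.
\]
Given conductors $K_{i}$, we define
\begin{equation}
U:=\sum_{i=1}^{k}U_{i},\qquad U_{i}(x):=\sigma_{i}\int_{\partial K_{i}}G(x-y)\,dS(y). \label{U}
\end{equation}
The function $U$ is continuous and decays at infinity. The limits of its gradient on $\partial K_{i}$ from outside and from inside satisfy $\nabla U^{+}=\nabla U^{-}-\sigma_{i}\nu$. If $U$ is constant on every $\partial K_{i}$, then it is constant in every $K_{i}$, so $U$ solves (\ref{P}). Conversely, a solution of (\ref{P}) extended by $c_{i}$ in $K_{i}$ has the same distributional Laplacian as $U$, so it equals $U$. Our aim is therefore to make $U$ constant on each surface.

We begin with one surface at unit scale. Let $m\geq2$, $\mathcal{X}:=C^{2,\alpha}(S^{m-1})$, and denote the norm of $\mathcal{X}$ by $\Vert\cdot\Vert$. For small $h\in\mathcal{X}$ put
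\[
V_{h}(\xi):=\int_{\Gamma_{h}}G_{m}(\xi-\eta)\,dS(\eta),\qquad N(h)(\theta):=V_{h}\big((1+h(\theta))\theta\big).
\]
For the ring we shall also need a weighted version. Let $\varrho_{a}(\xi):=(1+a\xi_{1})^{n-2}$ with $a$ small. Given $g\in C^{2,\alpha}(\partial B_{2})$, let $w$ solve
\begin{equation}
-\mathrm{div}(\varrho_{a}\nabla w)=\varrho_{a}\,dS|_{\Gamma_{h}}\text{ in }B_{2}\subset\R^{m},\qquad w=g\text{ on }\partial B_{2}, \label{local}
\end{equation}
and set $T(a,h,g)(\theta):=w((1+h(\theta))\theta)$. Adding a constant to $g$ adds the same constant to $T$.

\begin{lemma}
\label{smooth}We have $T(a,h,g)=T_{0}(a,h)+T_{1}(a,h)g$. Here $T_{0}$ and $T_{1}$ are smooth near $(0,0)\in\R\times\mathcal{X}$, with values in $\mathcal{X}$ and in the bounded operators from $C^{2,\alpha}(\partial B_{2})$ to $\mathcal{X}$, respectively. The map $N$ is smooth near $0$.
\end{lemma}

\begin{proof}
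Choose a cutoff function $\chi$ supported in $(\frac{1}{2},\frac{3}{2})$ with $\chi(1)=1$, and let
\[
\Psi_{h}(\xi):=\big(1+\chi(|\xi|)h(\xi/|\xi|)\big)\xi.
\]
Let $\mathcal{Y}$ be the space of continuous functions on $\overline{B}_{2}$ which are $C^{2,\alpha}$ on $\overline{B}_{1}$ and on $\overline{B}_{2}\setminus B_{1}$. Given $v\in\mathcal{Y}$, put $w=v\circ\Psi_{h}^{-1}$. We associate to $v$ the function $\mathrm{div}(\varrho_{a}\nabla w)$ on the two sides of $\Gamma_{h}$, the jump of $\partial_{\nu}w$ across $\Gamma_{h}$, and $w|_{\partial B_{2}}$, all pulled back by $\Psi_{h}$. This defines a bounded linear operator
\[
\mathcal{Y}\rightarrow C^{0,\alpha}(\overline{B}_{1})\times C^{0,\alpha}(\overline{B}_{2}\setminus B_{1})\times C^{1,\alpha}(S^{m-1})\times C^{2,\alpha}(\partial B_{2})
\]
which depends smoothly on $(a,h)$.

At $(0,0)$ this operator is injective, because an element of its kernel is harmonic in $B_{2}$ and vanishes on $\partial B_{2}$. It is also onto. Indeed, we solve a Dirichlet problem on each side, correct the jump by a single layer potential, and correct the boundary value by a harmonic function in $B_{2}$. Hence its inverse exists and is smooth near $(0,0)$. Applying the inverse to $(0,0,-1,g)$ proves the first claim. The second follows from $N(h)=T(0,h,V_{h}|_{\partial B_{2}})$, since $V_{h}|_{\partial B_{2}}$ is given by an integral with a smooth kernel.
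\end{proof}

\medskip

Let $\Pi_{1}$ be the $L^{2}$ projection onto the spherical harmonics of degree one, and let $\Pi$ be the projection onto those of degree at least two. Set $\mathcal{X}_{\perp}:=\Pi\mathcal{X}$.

\begin{lemma}
\label{linear}The function $N(0)$ is constant. If $Y$ is a spherical harmonic of degree $l\geq1$, then $L:=DN(0)$ satisfies
\[
LY=\frac{1-l}{2l+m-2}\,Y.
\]
Moreover, $L$ is an isomorphism of $\mathcal{X}_{\perp}$.
\end{lemma}

\begin{proof}
The function $V_{0}$ is radial and harmonic in $B_{1}$, hence constant there. Consequently $V_{tY}\circ\Psi_{tY}$ and $V_{tY}$ have the same derivative at $t=0$ in $B_{1}$, and $LY$ is the boundary value of this derivative. For $|\xi|<r$ we have
\[
\int_{S^{m-1}}G_{m}(\xi-r\eta)Y(\eta)\,dS(\eta)=\frac{|\xi|^{l}r^{2-m-l}}{2l+m-2}\,Y(\xi/|\xi|).
\]
The area element of $\Gamma_{tY}$ is $1+(m-1)tY+O(t^{2})$. It follows that in $B_{1}$
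\[
\frac{d}{dt}\Big|_{t=0}V_{tY}(\xi)=\frac{(m-1)+(2-m-l)}{2l+m-2}\,|\xi|^{l}Y(\xi/|\xi|),
\]
which is the formula. On $\mathcal{X}_{\perp}$ it says that $L=-\frac{1}{2}I+\frac{m}{2}\mathcal{S}$, where $\mathcal{S}$ is the single layer operator of the unit sphere. This operator is compact on $\mathcal{X}$. Since $L$ is injective on $\mathcal{X}_{\perp}$, it is an isomorphism.
\end{proof}

\medskip

The next lemma is the reduction used in both constructions. We consider $k$ surfaces, possibly in different dimensions $m_{i}$. For each $i$ we fix a subgroup of $O(m_{i})$, and let $\mathcal{X}_{i}$ be the space of invariant functions in $C^{2,\alpha}(S^{m_{i}-1})$. The maps $N$, $L$, $\Pi$ and $\Pi_{1}$ preserve invariance.

\begin{lemma}
\label{reduction}Let $\mathcal{O}$ be a fixed small ball around $0$ in $\prod_{i}\Pi\mathcal{X}_{i}$. Let $R_{i}:\mathcal{O}\rightarrow\mathcal{X}_{i}$ be $C^{1}$ maps, depending continuously on some parameters, such that $\Vert R_{i}\Vert+\Vert DR_{i}\Vert\leq\delta$. If $\delta$ is small, there are $h\in\mathcal{O}$, constants $d_{i}$ and vectors $\lambda_{i}\in\R^{m_{i}}$, continuous in the parameters, such that
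\[
N(h_{i})+R_{i}(h)=d_{i}+\lambda_{i}\cdot\theta,\qquad i=1,\dots,k.
\]
The function $\lambda_{i}\cdot\theta$ belongs to $\mathcal{X}_{i}$, and
\[
\Vert h\Vert\leq C\delta,\qquad\Vert\lambda_{i}\cdot\theta-\Pi_{1}R_{i}(0)\Vert\leq C\delta^{2}.
\]
\end{lemma}

\begin{proof}
Let $Q(h_{i}):=N(h_{i})-N(0)-Lh_{i}$. By Lemma \ref{smooth}, $\Vert Q(h_{i})\Vert\leq C\Vert h_{i}\Vert^{2}$ and $\Vert DQ(h_{i})\Vert\leq C\Vert h_{i}\Vert$. By Lemma \ref{linear}, the equations $\Pi(N(h_{i})+R_{i}(h))=0$ are equivalent to
\[
h_{i}=-L^{-1}\Pi\big(Q(h_{i})+R_{i}(h)\big).
\]
The right hand side is a contraction of a ball of radius $C\delta$, uniformly in the parameters. This gives $h$ and its continuity. Finally, $\lambda_{i}\cdot\theta=\Pi_{1}(Q(h_{i})+R_{i}(h))$, which differs from $\Pi_{1}R_{i}(0)$ by $O(\delta^{2})$.
\end{proof}

\medskip

Some components of the $\lambda_{i}$ will vanish because a system of charges exerts no force and no torque on itself. We use this fact in the following form, in which $U$ need not be constant on the surfaces.

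\begin{lemma}
\label{force}Let $U$ be given by (\ref{U}), with $k\geq1$. For every Killing field $Z$ of $\R^{n}$,
\[
\sum_{i=1}^{k}\sigma_{i}\int_{\partial K_{i}}Z\cdot\nabla U^{-}\,dS=0.
\]
\end{lemma}

\begin{proof}
The field $A:=(Z\cdot\nabla U)\nabla U-\frac{1}{2}|\nabla U|^{2}Z$ is divergence free away from the surfaces, and it is $O(|x|^{3-2n})$ at infinity. By the divergence theorem in $\Omega$ and in each $K_{i}$,
\[
\sum_{i}\int_{\partial K_{i}}(A^{+}-A^{-})\cdot\nu\,dS=0.
\]
The jump relation for $\nabla U$ gives
\[
(A^{+}-A^{-})\cdot\nu=-\sigma_{i}Z\cdot\nabla U^{-}+\tfrac{1}{2}\sigma_{i}^{2}Z\cdot\nu.
\]
The last term has zero integral over $\partial K_{i}$, since $\mathrm{div}Z=0$.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{balls}]
\emph{Step 1: the surfaces.} Let $(p,q)$ range over a small compact neighbourhood of the equilibrium given by Lemma \ref{charges}. All estimates below are uniform in $(p,q)$. For small $\varepsilon>0$, set
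\[
D:=\varepsilon^{1-n},\qquad p_{1}:=-De_{1},\qquad q_{1}:=D^{n-1},\qquad r_{i}:=\varepsilon\,(q_{i}/\sigma_{i})^{\frac{1}{n-1}}\quad(1\leq i\leq k).
\]
Thus $r_{1}=O(\varepsilon D)$, and $r_{i}=O(\varepsilon)$ for $i\geq2$. Let $K_{i}$ be the body bounded by $p_{i}+r_{i}\Gamma_{h_{i}}$, where $m=n$ and $h_{i}\in\mathcal{X}_{\perp}$ is small and even in each of $\theta_{3},\dots,\theta_{n}$. These bodies are disjoint, and their complement is connected. We have
\begin{equation}
U_{j}(x)=\sigma_{j}r_{j}V_{h_{j}}\Big(\frac{x-p_{j}}{r_{j}}\Big)=\varepsilon^{n-1}q_{j}\int_{\Gamma_{h_{j}}}G(x-p_{j}-r_{j}\eta)\,dS(\eta). \label{Uj}
\end{equation}
For $j=1$, homogeneity and the choice of $D$ turn this into
\begin{equation}
U_{1}(x)=\int_{\Gamma_{h_{1}}}G\Big(e_{1}+\varepsilon^{n-1}x-\frac{r_{1}}{D}\,\eta\Big)\,dS(\eta). \label{U1}
\end{equation}
Let $W_{i}:=U-U_{i}$. At the point $p_{i}+r_{i}(1+h_{i}(\theta))\theta$ of $\partial K_{i}$,
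\[
\frac{U-W_{i}(p_{i})}{\sigma_{i}r_{i}}=N(h_{i})+R_{i}(h),
\]
where
\[
R_{i}(h):=\frac{1}{\sigma_{i}}\int_{0}^{1}\nabla W_{i}\big(p_{i}+tr_{i}(1+h_{i})\theta\big)\cdot(1+h_{i})\theta\,dt.
\]
By (\ref{Uj}) and (\ref{U1}), the function $\xi\mapsto(\nabla W_{i})(p_{i}+r_{i}\xi)$ and its derivative with respect to $h$ are $O(\varepsilon^{n-1})$ in $C^{s}(\overline{B}_{2})$ for every $s$. This includes the case $i=1$, since the other conductors are at distance at least $D/2$ from $B_{2r_{1}}(p_{1})$. Hence
\[
\Vert R_{i}\Vert+\Vert DR_{i}\Vert\leq C\varepsilon^{n-1}.
\]
When $h=0$, the potential of each sphere coincides outside that sphere with the potential of a point charge. Therefore
\[
R_{i}(0)=-\frac{\varepsilon^{n-1}}{\sigma_{i}}\big(F_{i}(p,q)\cdot\theta+O(\varepsilon)\big),\qquad i\geq2.
\]

\emph{Step 2: the reduced problem.} Apply Lemma \ref{reduction} and write $\lambda_{i}=-\varepsilon^{n-1}\Lambda_{i}/\sigma_{i}$. We obtain $\Vert h\Vert\leq C\varepsilon^{n-1}$ and vectors $\Lambda_{1},\dots,\Lambda_{k}\in\R^{2}$, continuous in $(p,q)$, such that
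\begin{equation}
U\big(p_{i}+r_{i}(1+h_{i})\theta\big)=\mathrm{const}-\varepsilon^{n-1}r_{i}\,\Lambda_{i}\cdot\theta. \label{trace}
\end{equation}
Moreover, $\Lambda_{i}=F_{i}+O(\varepsilon)$ for $i\geq2$. Restrict $(p,q)$ to an affine subspace of dimension $2k-3$ through the equilibrium on which $\hat{F}$ is a local diffeomorphism. By Brouwer degree, for small $\varepsilon$ we can choose $(p,q)$ so that
\begin{equation}
\Lambda_{2}\cdot e_{1}=0,\qquad\Lambda_{3}=\dots=\Lambda_{k}=0. \label{most}
\end{equation}

\emph{Step 3: the last three components.} By (\ref{trace}), the function
\[
\xi\mapsto r_{i}^{-1}U(p_{i}+r_{i}\xi)+\varepsilon^{n-1}\Lambda_{i}\cdot\xi
\]
is harmonic inside $\Gamma_{h_{i}}$ and has boundary values $\mathrm{const}+\varepsilon^{n-1}h_{i}\,\Lambda_{i}\cdot\theta$. Schauder estimates give
\[
\nabla U^{-}=-\varepsilon^{n-1}\big(\Lambda_{i}+O(\varepsilon|\Lambda_{i}|)\big)\quad\text{on }\partial K_{i}.
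\]
Also, $\sigma_{i}|\partial K_{i}|=|S^{n-1}|\varepsilon^{n-1}q_{i}(1+O(\varepsilon))$. Let $M:=q_{1}|\Lambda_{1}|+q_{2}|\Lambda_{2}|$. Using (\ref{most}) and Lemma \ref{force} with $Z=e_{1}$ and $Z=e_{2}$, we get
\[
|q_{1}\Lambda_{1}+q_{2}\Lambda_{2}|\leq C\varepsilon M.
\]
Next take the rotation about $p_{1}$ given by $Z(x)=D^{-1}(-x_{2},x_{1}+D,0,\dots,0)$. It satisfies $Z=O(\varepsilon)$ on $\partial K_{1}$ and $Z=e_{2}+O(\varepsilon)$ on $\partial K_{2}$. Hence
\[
q_{2}|\Lambda_{2}|=q_{2}|\Lambda_{2}\cdot e_{2}|\leq C\varepsilon M.
\]
The two inequalities give $M\leq C\varepsilon M$, so $M=0$. Thus $U$ is constant on every $\partial K_{i}$, and it solves (\ref{P}).

\emph{Step 4: convexity and positivity.} The conductors are strictly convex because $\Vert h\Vert\rightarrow0$ as $\varepsilon\rightarrow0$. By (\ref{Uj}), $|U_{j}|\leq C\varepsilon$ in $\R^{n}$ for $j\geq2$. Together with (\ref{U1}), this gives
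\[
c_{i}=U(p_{i})=\frac{1}{n-2}+O(\varepsilon)\quad(i\geq2),\qquad c_{1}=U(p_{1})=\frac{\sigma_{1}r_{1}}{n-2}\,(1+O(\varepsilon)).
\]
All these constants are positive. By the maximum principle, $U>0$ in $\overline{\Omega}$.
\end{proof}

\section{Solutions from a thin ring}

In this section all functions are invariant under rotations of $x^{\prime}\in\R^{n-1}$ and even in $x_{n}$. We regard them as functions of $X=(|x^{\prime}|,x_{n})$ in a half plane.

\subsection{The potential of the ring}

Fix $e\in S^{n-2}$. The unit density on the sphere $\{|y^{\prime}|=Y_{1},\ y_{n}=Y_{2}\}$ has the potential
\[
\mathcal{G}(X,Y):=Y_{1}^{n-2}\int_{S^{n-2}}G(X_{1}e-Y_{1}\vartheta,X_{2}-Y_{2})\,d\vartheta.
\]
The squared norm of the argument of $G$ is $|X-Y|^{2}+X_{1}Y_{1}t^{2}$, where $t=|e-\vartheta|$. We take $t$ as the variable of integration and use $(n-2)|S^{n-1}|=2\pi|S^{n-3}|$, with $|S^{0}|=2$. This gives
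\begin{equation}
\mathcal{G}(X,Y)=\frac{1}{2\pi}\Big(\frac{Y_{1}}{X_{1}}\Big)^{\frac{n-2}{2}}\Phi\Big(\frac{|X-Y|}{\sqrt{X_{1}Y_{1}}}\Big), \label{kernel}
\end{equation}
where
\[
\Phi(s):=\int_{0}^{2}\frac{t^{n-3}\,(1-t^{2}/4)^{\frac{n-4}{2}}}{(s^{2}+t^{2})^{\frac{n-2}{2}}}\,dt.
\]

\begin{lemma}
\label{log}There is a constant $\gamma$ such that, for every $j\geq0$ and $0<s<1$,
\[
\Big|\Big(s\frac{d}{ds}\Big)^{j}\big(\Phi(s)+\log s-\gamma\big)\Big|\leq C_{j}s.
\]
\end{lemma}

\begin{proof}
Let $P(s,t):=(n-2)s^{2}t^{n-3}(s^{2}+t^{2})^{-n/2}$. This is the derivative in $t$ of $(t/\sqrt{s^{2}+t^{2}})^{n-2}$, so $\int_{0}^{\infty}P\,dt=1$. Hence
\[
s\Phi^{\prime}(s)+1=-\int_{0}^{\infty}P(s,t)\omega(t)\,dt,\qquad\omega(t):=(1-t^{2}/4)^{\frac{n-4}{2}}\mathbf{1}_{\{t<2\}}-1.
\]
We have $\int_{0}^{\infty}|\omega(t)|t^{-2}dt<\infty$ and $|(s\partial_{s})^{j}P|\leq C_{j}P\leq C_{j}^{\prime}st^{-2}$. This proves the estimate for $j\geq1$. The case $j=0$ follows by integration.
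\end{proof}

\medskip

Let $\partial K_{1}$ be as in (\ref{shape}), and write $X=e_{1}+a\xi$ with $\xi\in\R^{2}$. Then $U_{1}=\sigma_{1}a\,w_{h}(\xi)$, where
\[
w_{h}(\xi):=\int_{\Gamma_{h}}\mathcal{G}(e_{1}+a\xi,e_{1}+a\eta)\,dS(\eta).
\]
The repulsion of the ring by itself is measured by
\[
\kappa:=\frac{n-2}{2}\,a|\log a|.
\]
Note that $a=o(\kappa)$ and $\kappa^{2}=o(a)$ as $a\rightarrow0$. In the next lemma, $N$ is the map of Section 2.2 with $m=2$.

\begin{lemma}
\label{self}For small $a>0$ and $h$ in a fixed small ball of $C^{2,\alpha}(S^{1})$,
\[
w_{h}\big((1+h)\theta\big)=d(a,h)+N(h)-\kappa\,\frac{|\Gamma_{h}|}{2\pi}(1+h)\theta_{1}+E_{a}(h).
\]
Here $d(a,h)$ is a constant and $\Vert E_{a}\Vert+\Vert DE_{a}\Vert\leq Ca$.
\end{lemma}

\begin{proof}
The function $U_{1}$ is harmonic away from $\partial K_{1}$, and its normal derivative jumps by $-\sigma_{1}$ there. In the variable $\xi$, this says that $w_{h}$ solves (\ref{local}) with $g=w_{h}|_{\partial B_{2}}$.

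For $|\xi|=2$ and $|\eta|\leq\frac{3}{2}$, formula (\ref{kernel}) and Lemma \ref{log} give
\begin{align*}
2\pi\mathcal{G}(e_{1}+a\xi,e_{1}+a\eta)  &  =\Big(1+\frac{n-2}{2}a(\eta_{1}-\xi_{1})+O(a^{2})\Big)\\
&  \qquad\times\big(|\log a|+\gamma-\log|\xi-\eta|+O(a)\big)\\
&  =\big(|\log a|+\gamma+\kappa\eta_{1}\big)-\log|\xi-\eta|-\kappa\xi_{1}+O(a).
\end{align*}
The error terms satisfy the same bounds after any number of differentiations in $(\xi,\eta)$. The bracket in the last line does not depend on $\xi$. Integrating over $\Gamma_{h}$, we find
\[
g=d(a,h)+V_{h}-\kappa\,\frac{|\Gamma_{h}|}{2\pi}\,\xi_{1}+O(a)\quad\text{in }C^{2,\alpha}(\partial B_{2}),
\]
and the derivative of the error with respect to $h$ is also $O(a)$.

Thus $g-d$ and its derivative in $h$ are bounded. By Lemma \ref{smooth}, replacing $T(a,h,g-d)$ by $T(0,h,g-d)$ causes an error which is $O(a)$ together with its derivative in $h$. For $a=0$ and any constant $c$, the solution of (\ref{local}) with boundary data $V_{h}-c\xi_{1}$ is $V_{h}-c\xi_{1}$ itself. Evaluating it on $\Gamma_{h}$ proves the lemma.
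\end{proof}

\subsection{Proof of Theorem \ref{ring}}

For $\tau\in[\frac{1}{2},2]$, define $b>0$ by
\begin{equation}
\sigma_{2}b^{n-1}=-\tau\kappa\sigma_{1}. \label{b}
\end{equation}
Let $K_{1}$ and $K_{2}$ be bounded by the surfaces (\ref{shape}). We take $h=\Pi h$ even in $\theta_{2}$, and $f=\Pi f$ invariant under $O(n-1)\times O(1)$. For small $a$, $h$ and $f$, the conductors are disjoint and their complement is connected. We have
\[
U_{2}(x)=\sigma_{2}b\,V_{f}(x/b)=-\tau\kappa\sigma_{1}\int_{\Gamma_{f}}G(x-b\eta)\,dS(\eta).
\]

We first look at $\partial K_{1}$. The contribution of the ball is
\[
\frac{U_{2}(e_{1}+a(1+h)\theta)-U_{2}(e_{1})}{\sigma_{1}a}.
\]
This function and its derivative with respect to $(h,f)$ are $O(\kappa)$ in $C^{2,\alpha}(S^{1})$. For $f=0$ we have $U_{2}=-\tau\kappa\sigma_{1}|x|^{2-n}/(n-2)$ outside $K_{2}$. So at $(h,f)=0$ the contribution equals $\tau\kappa\theta_{1}+O(a\kappa)$. By Lemma \ref{self},
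\[
\frac{U}{\sigma_{1}a}=\mathrm{const}+N(h)+R_{1}(h,f)\quad\text{on }\partial K_{1},
\]
where
\[
\Vert R_{1}\Vert+\Vert DR_{1}\Vert\leq C\kappa,\qquad R_{1}(0,0)=(\tau-1)\kappa\theta_{1}+O(a).
\]

We next look at $\partial K_{2}$. In the ball $\{|x|\leq\frac{1}{2}\}$, the function $U_{1}$ and its derivative with respect to $h$ are $O(a)$ in $C^{s}$ for every $s$. Hence
\[
\frac{U}{\sigma_{2}b}=\mathrm{const}+N(f)+R_{2}(h,f)\quad\text{on }\partial K_{2},
\]
where
\[
R_{2}:=\frac{U_{1}(b(1+f)\theta)-U_{1}(0)}{\sigma_{2}b},\qquad\Vert R_{2}\Vert+\Vert DR_{2}\Vert\leq Ca.
\]

Now apply Lemma \ref{reduction} with $\delta=C\kappa$ and parameter $\tau$. It gives $\Vert h\Vert+\Vert f\Vert\leq C\kappa$. By symmetry, $\lambda_{2}=0$ and $\lambda_{1}\cdot e_{2}=0$. The remaining component is a continuous function of $\tau$, and
\[
\lambda_{1}\cdot e_{1}=(\tau-1)\kappa+O(a+\kappa^{2})=\kappa\Big(\tau-1+O\big(|\log a|^{-1}\big)\Big).
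\]
By the intermediate value theorem, it vanishes for some $\tau=1+O(|\log a|^{-1})$. For this $\tau$, the function $U$ is constant on both surfaces, so it solves (\ref{P}). The expansion of $b^{n-1}$ follows from (\ref{b}). \ \rule{0.5em}{0.5em}

\begin{remark}
\label{AC}Let $\sigma=(1,-1)$. Evaluating $U$ at $X=e_{1}$ and at the origin, we find
\[
c_{1}=\Big(\frac{1}{2}+o(1)\Big)a|\log a|>0,\qquad c_{2}=-\frac{1+o(1)}{n-2}\,b<0.
\]
Hence $c_{2}<U<c_{1}$ in $\Omega$. Put $\ell:=(c_{1}-c_{2})/2$ and $v(x):=\ell^{-1}\big(U(\ell x)-\frac{c_{1}+c_{2}}{2}\big)$. Then $v$ is harmonic in $\{-1<v<1\}$, and $|\nabla v|=1$ on the boundary of this set. This is the free boundary Allen--Cahn problem studied in \cite{Kam}. Here both $\{v=1\}$ and $\{v=-1\}$ are nonempty and compact.
\end{remark}

\section{The admissible densities---Proof of Theorem \ref{main}}

We first record the two obstructions.

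\begin{lemma}
\label{signs}If (\ref{P}) has a solution with $k\geq2$ and $\sigma\neq0$, then all the $\sigma_{i}$ are nonzero and both signs occur.
\end{lemma}

\begin{proof}
Suppose that $\sigma_{i}=0$ for some $i$. Then $U$ is harmonic in the connected open set $\Omega\cup K_{i}$ and constant in $K_{i}$. By analyticity it is constant in $\Omega$, which forces $\sigma=0$.

Suppose next that all the $\sigma_{i}$ have the same sign. Replacing $u$ by $-u$ if necessary, we may assume that they are positive. Then $U>0$ by (\ref{U}), and in particular all the $c_{i}$ are positive. Sirakov's theorem, stated in the introduction, gives $k=1$.
\end{proof}

\begin{lemma}
\label{hull}If (\ref{P}) has a solution with $k=2$ and $\sigma\neq0$, then the convex hulls of $K_{1}$ and $K_{2}$ intersect.
\end{lemma}

\begin{proof}
Both densities are nonzero by Lemma \ref{signs}. Lemma \ref{force}, applied to $K_{1}$ alone and to constant fields $Z$, gives $\int_{\partial K_{1}}\nabla U_{1}^{-}\,dS=0$. Since $U_{1}+U_{2}$ is constant in $K_{1}$, it follows that $\int_{\partial K_{1}}\nabla U_{2}\,dS=0$. In other words,
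\[
\int_{\partial K_{1}}\int_{\partial K_{2}}\frac{x-y}{|x-y|^{n}}\,dS(y)\,dS(x)=0.
\]
If the convex hulls were disjoint, there would be a vector $e$ with $e\cdot(x-y)>0$ for all $x\in K_{1}$ and $y\in K_{2}$. This contradicts the identity.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{main}]
The condition on $\sigma$ is necessary by Lemma \ref{signs}. Assume that it holds. We may relabel the conductors and replace $(u,\sigma)$ by $(-u,-\sigma)$.

If $k\geq3$, we can thus arrange that $\sigma_{1},\sigma_{2}>0>\sigma_{3}$. Theorem \ref{balls} then provides a solution with convex conductors. If $k=2$, we can arrange that $\sigma_{1}>0>\sigma_{2}$, and Theorem \ref{ring} provides a solution. In this case Lemma \ref{hull} shows that the two conductors, being disjoint, cannot both be convex.
\end{proof}

\end{document}
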